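\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\sect}[1]{\setcounter{equation}{0}\section{#1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\nb}{\bar n}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Expected values determine the SUSY hierarchy of a\\
Jaynes-Cummings Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jaynes-Cummings Hamiltonians with coupling $\lambda$ and detuning $\delta$
form supersymmetric (SUSY) hierarchies, along which $\nu=\delta^2/\lambda^2$
changes by integers. It was recently observed that the inversion revivals of
consecutive partners are approximately in phase, while the field operators
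seemed insensitive to partnership. We prove an exact law that covers both.
For any initial state, the oscillating part of each of these expected values
is an eigenfunction of an explicit operator, and the eigenvalue $e^{2\pi i\nu}$
identifies the hierarchy. In coherent states, two Hamiltonians are partners if
and only if their field amplitudes stay within a distance bounded
independently of time and intensity. Finally, for an unknown state with many
photons, the first revival time is the sharp threshold for identifying the
hierarchy from the inversion or from the quadratures.
\end{abstract}

\sect{Introduction}

Ate\c s, Kuru and Negro \cite{ates25} recently arranged the Jaynes-Cummings
(JC) Hamiltonians \cite{jaynes63} into supersymmetric (SUSY) hierarchies. The
members of a hierarchy have the same coupling $\lambda$, their squared
detunings differ by multiples of $\lambda^2$, and they are connected by
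differential intertwining operators. The construction builds on matrix Darboux
transformations \cite{negro04}, and it has since been extended to
P\"oschl-Teller type models \cite{ates26}.

Ate\c s, Kuru, Negro and \"Ozkan \cite{source} asked whether this connection
can be seen in expected values. For an excited atom in a coherent field, they
found that the revival times of consecutive partners differ by approximately
one classical period, so that their inversions revive in phase. Their plots of
$\langle a^\pm\rangle$ showed no such effect, and they concluded that the field
operators and quadratures do not distinguish partners from non partners.

Collapses and revivals themselves are well studied. Approximate Gaussian
formulas go back to \cite{eberly80}, and two kinds of revival of the atomic
dipole were described in \cite{narozhny81}. Fleischhauer and Schleich
\cite{schleich93} isolated each revival by Poisson summation; other
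resummations are given in \cite{karatsuba09,azuma10}. The closest precedent
for our method is due to Lougovski et al.\ \cite{lougovski03}. They expressed
the photon number as a function of the Rabi frequency, and so obtained the
parity of the field from a Fresnel transform of the resonant inversion. We
apply their idea with twice the phase. The state then drops out and only the
hierarchy remains.

The purpose of this letter is to answer the question of \cite{source} with
exact criteria, and to find how long the system must be observed. Let
$\nu=\delta^2/\lambda^2$ and let $\nb$ be the mean photon number. We obtain the
following results.
\begin{itemize}
\item For any state, and any operator that changes the excitation number by a
fixed amount, the expected value determines $e^{2\pi i\nu}$ through an exact
eigenvalue equation, provided that it oscillates at all (Theorem~\ref{T1}).
\item In a coherent state, the inversions of partners stay close at \emph{all}
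times. Non partners separate at the first revival, by an amount that we compute
(Theorem~\ref{T2}).
\item The quadratures also characterize partnership, contrary to the conclusion
of \cite{source}. For non partners a difference of the size of the field first
appears at the time $8\pi\nb^{3/2}/\lambda$ (Theorem~\ref{T3}).
\item If the state is unknown, a record of either quantity slightly longer than
the revival time $2\pi\sqrt{\nb}/\lambda$ identifies the hierarchy. A slightly
shorter record can be imitated by any other hierarchy with exponentially small
error (Theorem~\ref{T4}).
\end{itemize}

Section 2 fixes the notation and identifies all pairs of partners. Section 3
contains the eigenvalue equation. The atomic inversion is treated in section 4,
the quadratures in section 5, and the observation time in section 6. We close
with some remarks.

\sect{SUSY partners of the JC Hamiltonian}

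\subsection{Dressed states}

In units of the energy of a photon, the JC Hamiltonian is
\begin{equation}
H=N_{\rm e}+Q,\qquad
N_{\rm e}=\begin{pmatrix}a^-a^+&0\\0&a^+a^-\end{pmatrix},\qquad
Q=\begin{pmatrix}\delta&\lambda a^-\\ \lambda a^+&-\delta\end{pmatrix},
\end{equation}
where $[a^-,a^+]=1$, $\lambda>0$ and $\delta\in\mathbb R$. The excitation number
$N_{\rm e}$ commutes with $Q$, and $Q^2=\delta^2+\lambda^2N_{\rm e}$. We write
\begin{equation}
d=\delta/\lambda,\qquad \nu=d^2,\qquad r_n=\sqrt{n+\nu},\qquad s=\lambda t .
\end{equation}
For $n\ge1$, the eigenspace $V_n$ of $N_{\rm e}$ has the orthonormal basis
\begin{equation}\label{dressed}
\Psi_{n,u}=\frac{(u+d)\,|e,n-1\rangle+\sqrt n\,|g,n\rangle}{\sqrt{2u(u+d)}},
\qquad u=\pm r_n,
\end{equation}
with energies $n+\lambda u$. The space $V_0$ is spanned by $|g,0\rangle$, for
which $u=-d$. In every case $u^2=n+\nu$. From (\ref{dressed}) we get, for
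$n\ge1$,
\begin{gather}
\langle\Psi_{n,u}|\sigma_3|\Psi_{n,u}\rangle=\frac du,\qquad
\langle\Psi_{n,u}|\sigma_3|\Psi_{n,-u}\rangle=-\frac{\sqrt n}{r_n},\label{ms}\\
\langle\Psi_{n,u}|a^-|\Psi_{n+1,v}\rangle
=\frac{\sqrt n\,(v+d)(u+v)}{2\sqrt{uv(u+d)(v+d)}} .\label{ma}
\end{gather}

\subsection{SUSY partners}

A tilde will denote a second JC Hamiltonian, and $\Delta=\tilde\nu-\nu$. We call
$H$ and $\widetilde H$ \emph{SUSY partners} if $LH=(\widetilde H+c)L$ for some
real $c$ and some nonzero matrix $L$ of polynomials in $a^\pm$. Let us show that
\begin{equation}\label{partners}
H,\ \widetilde H\ \text{ are SUSY partners}\quad\Longleftrightarrow\quad
\tilde\lambda=\lambda\ \text{ and }\ \Delta\in\mathbb Z .
\end{equation}
If $\tilde\lambda=\lambda$ and $\Delta=1$, then, for either sign of
$\tilde\delta$, the operator of \cite{ates25}
\[
L=\begin{pmatrix}a^-&0\\ d-\tilde d&a^-\end{pmatrix}
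\]
satisfies $LH=(\widetilde H+1)L$. Products of these operators and their adjoints
cover every integer $\Delta$.

Conversely, a nonzero polynomial $L$ is nonzero on infinitely many $V_n$, and it
changes $n$ by a bounded amount. Hence there are an integer $k$ and signs
$\epsilon,\tilde\epsilon$ such that the equality of energies
\[
\epsilon\sqrt{\delta^2+n\lambda^2}
-\tilde\epsilon\sqrt{\tilde\delta^2+(n-k)\tilde\lambda^2}=c-k
\]
holds for infinitely many $n$. Dividing by $\sqrt n$ gives
$\tilde\epsilon=\epsilon$ and $\tilde\lambda=\lambda$. The left side then tends
to zero, so $c=k$ and $\Delta=k$.

Thus, for a given coupling, the hierarchies are labelled by $e^{2\pi i\nu}$.
From now on $\tilde\lambda=\lambda$, unless we say otherwise.

\sect{An invariant of the hierarchy in the expected values}

\subsection{The eigenvalue equation}

We say that an operator $B$ has degree $j\ge0$ if $[N_{\rm e},B]=-jB$. The
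inversion $\sigma_3$ and the photon number have degree $0$, while $a^-$ and
$\sigma_-$ have degree $1$. Every polynomial operator is a sum of operators of
definite degree and their adjoints.

Let $\rho$ be any initial state, pure or mixed. Expanding in dressed states,
\begin{equation}\label{signal}
\langle B\rangle(t)=e^{-ijt}f(\lambda t),\qquad f(s)=\sum_w b_w\,e^{iws}.
\end{equation}
Each pair $\Psi_{n,u},\Psi_{n+j,v}$ contributes the coefficient
$\langle\Psi_{n,u}|B|\Psi_{n+j,v}\rangle\langle\Psi_{n+j,v}|\rho|\Psi_{n,u}\rangle$
at the frequency $w=u-v$. We call $f$ the \emph{signal} of $B$, and
$f_{\rm osc}=f-b_0$ its oscillating part.

We assume that the series converges absolutely. Since
$|\rho_{ab}|\le(\rho_{aa}+\rho_{bb})/2$, this holds for bounded $B$, and for
polynomial $B$ if enough moments of $N_{\rm e}$ are finite. Then $f$ determines
its coefficients, and the covariance of two signals is
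\begin{equation}\label{cov}
\Cov(f,\tilde f):=\lim_{S\to\infty}\frac1S\int_0^S
\overline{f_{\rm osc}}\,\tilde f_{\rm osc}\,ds
=\sum_{w\ne0}\overline{b_w}\,\tilde b_w .
\end{equation}

The key fact is that $u^2-v^2=-j$. For $w\neq0$ this gives $u+v=-j/w$, and so
\begin{equation}\label{key}
2u=w-\frac jw,\qquad 2v=-w-\frac jw,\qquad
X_j(w):=\frac14\Big(w-\frac jw\Big)^2=n+\nu .
\end{equation}
The function $X_j$ is the same for all four choices of the signs of $u$ and $v$,
and it does not contain the detuning. On absolutely convergent series without
constant term we define
\begin{equation}
\mathcal T_j\sum_{w\ne0}b_we^{iws}=\sum_{w\ne0}e^{2\pi iX_j(w)}\,b_we^{iws}.
\end{equation}
Equations (\ref{partners}), (\ref{cov}) and (\ref{key}) now prove our first
result.

\begin{theorem}\label{T1}
For every initial state and every operator of degree $j$,
\begin{equation}\label{eigen}
\mathcal T_j f_{\rm osc}=e^{2\pi i\nu}f_{\rm osc}.
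\end{equation}
Therefore a single nonconstant signal determines the hierarchy: $H$ and
$\widetilde H$ are SUSY partners if and only if their nonconstant signals have
the same eigenvalue. If they are not partners, two signals of equal degree share
no nonzero frequency, and their covariance vanishes whatever the two states are.
\end{theorem}

For $j=0$ the operator is the Fresnel propagator
$\mathcal T_0=\exp(-\frac{i\pi}2\partial_s^2)$. In optical terms, the inversion
is a self-imaging pattern in the sense of Montgomery \cite{montgomery67}, and
the hierarchy is the phase of its image.

\subsection{Integral form}

Equation (\ref{eigen}) can be tested on two short time intervals. Choose $w_0>0$
and put $\phi(w)=e^{-(w-w_0)^2/2}$. For $l=0,1$, let
\begin{equation}\label{kernel}
K_l(s)=\frac1{2\pi}\int\phi(w)\,e^{i\pi lw^2/2-iws}\,dw
=\frac{e^{i\pi lw_0^2/2-iw_0s}}{\sqrt{2\pi(1-i\pi l)}}
\exp\Big[-\frac{(s-\pi lw_0)^2}{2(1-i\pi l)}\Big].
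\end{equation}
By Fourier inversion,
\begin{equation}\label{Il}
I_l:=\int K_l(s)f(s)\,ds=\sum_w b_w\,\phi(w)\,e^{i\pi lw^2/2}.
\end{equation}
For $w\ne0$, (\ref{key}) gives
$e^{i\pi w^2/2}=(-1)^je^{2\pi i\nu}e^{-i\pi j^2/(2w^2)}$. Hence, in every state,
\begin{equation}\label{test}
\big|I_1-(-1)^je^{2\pi i\nu}I_0\big|\le2|b_0|\,e^{-w_0^2/2}
+\sum_{w\ne0}|b_w|\,\phi(w)\min\Big\{2,\frac{\pi j^2}{2w^2}\Big\}.
\end{equation}

The modulus $|K_l|$ is a Gaussian centered at $\pi lw_0$, with variance
$1+\pi^2l^2$ and integral $(1+\pi^2l^2)^{1/4}<2$. Let $\hat I_l$ be the integral
(\ref{Il}) restricted to $|s-\pi lw_0|\le h$. The Gaussian tail bound gives
\begin{equation}\label{trunc}
|\hat I_l-I_l|\le2\,e^{-h^2/22}\sup|f| .
\end{equation}
For $w_0=2\sqrt{\nb}$, the first interval covers the initial collapse and the
second covers the first revival.

\sect{Atomic inversion for SUSY partners}

For $B=\sigma_3$ the sum on the right of (\ref{test}) vanishes, and $|b_0|\le1$.
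Every state thus satisfies
\begin{equation}\label{testW}
|I_1-e^{2\pi i\nu}I_0|\le2e^{-w_0^2/2}.
\end{equation}
In this section and the next we take, as in \cite{source}, the initial state
$|e\rangle\otimes|\alpha\rangle$ with $\nb=|\alpha|^2>0$. Let
$p_m=e^{-\nb}\nb^m/m!$, and $p_m=0$ for $m<0$. The signal of $\sigma_3$ is
\begin{equation}\label{W}
W(s)=\sum_{m\ge0}p_m\,\frac{\nu+(m+1)\cos(2r_{m+1}s)}{m+1+\nu}.
\end{equation}

No large photon number is needed in (\ref{testW}). The examples of \cite{source}
have $\nb=4$, with the partners $\nu=9,10,11$ and the non partner $\nu=9.5$.
Take $w_0=2\sqrt{14}$. All terms of $I_0$ are positive, and the term with
$m+1+\nu=14$ or $14.5$ already exceeds $10^{-2}$. Therefore $I_1/I_0$ equals $+1$
for the three partners and $-1$ for the non partner, with an error of at most
$200\,e^{-28}<10^{-9}$.

\subsection{Partners at all times}

Let $\Delta=k$ be a nonnegative integer, so that $\tilde r_n=r_{n+k}$. Matching
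the frequencies in (\ref{W}) gives
\begin{equation}\label{covW}
\Cov(W,\widetilde W)=\frac12\sum_{m\ge0}p_m\,p_{m+k}
\frac{(m+1)(m+k+1)}{(m+k+1+\nu)^2}>0
\end{equation}
and
\begin{equation}\label{diffW}
\widetilde W-W=\sum_{m\ge0}\frac{(m+1)(p_m-p_{m-k})+k\,p_{m-k}}{m+1+\nu}
\,\big(1-\cos2r_{m+1}s\big).
\end{equation}
Since $p_{m-1}=mp_m/\nb$, the Cauchy-Schwarz inequality yields
\begin{equation}\label{poisson}
\sum_m|p_m-p_{m-k}|\le k\sum_mp_m\Big|1-\frac m{\nb}\Big|\le\frac k{\sqrt{\nb}},
\qquad \sum_{m\ge0}\frac{p_m}{m+1}\le\frac1{\nb},\qquad
\sum_{m\ge0}\frac{p_m}{\sqrt{m+1}}\le\frac1{\sqrt{\nb}} .
\end{equation}
Inserting this in (\ref{diffW}), we find
\begin{equation}\label{lockW}
|\widetilde W(s)-W(s)|\le2k\big(\nb^{-1/2}+\nb^{-1}\big)\qquad\text{for all }s .
\end{equation}
The bound is independent of the detuning. It remains valid at long times, when
the revivals overlap.

\subsection{Revivals of non partners}

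Now let $\Delta$ be arbitrary. We will use the sums
\begin{equation}
Z_\nu(s)=\sum_{m\ge0}p_m\,e^{is\,\Omega(m+1+\nu)}
\end{equation}
in two cases: $\Omega(x)=2\sqrt x$, for which we set $\kappa=1$, and
$\Omega(x)=\sqrt{x+1}-\sqrt x$, for which we set $\kappa=3$. Let $\Omega_i$ be
the $i$th derivative of $\Omega$ at $x=\nb$, and let $s_*=2\pi/|\Omega_1|$. The
expansion (\ref{revivals}) below is of the type found in
\cite{eberly80,schleich93}. We derive it because we need its exact dependence on
$\nu$ and a uniform error.

\begin{lemma}
For fixed $\nu,\tilde\nu$ and a fixed noninteger $\tau>0$,
\begin{equation}\label{D}
\lim_{\nb\to\infty}\ \max_{0\le s\le\tau s_*}|\re Z_{\tilde\nu}-\re Z_\nu|
=D_\kappa(\tau,\Delta):=\max_{l\in\mathbb Z,\ 0\le l<\tau}\
\frac{2|\sin\pi l\Delta|}{(1+\kappa^2\pi^2l^2)^{1/4}} .
\end{equation}
\end{lemma}

\begin{proof}
In both cases $s_*\nb|\Omega_2|\to\kappa\pi$, and the third derivative of
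$s_*\Omega$ is $O(\nb^{-2})$ on $[\nb/2,2\nb]$. Put $y=m+1+\nu-\nb$ and
\[
G(y)=(2\pi\nb)^{-1/2}e^{-y^2/(2\nb)} .
\]
For $|y|\le Y\sqrt{\nb}$ with $Y$ fixed, Stirling's formula gives
$p_m/G(y)\to1$ uniformly. In the same range, the cubic Taylor remainder of
$s\,\Omega(\nb+y)$ is $O(Y^3\nb^{-1/2})$. Outside this range both $p_m$ and
$G(y)$ have total mass $O(Y^{-2})$. Letting first $\nb\to\infty$ and then
$Y\to\infty$, we obtain, uniformly for $0\le s\le\tau s_*$,
\[
Z_\nu(s)=e^{is\Omega_0}\sum_{y\in\mathbb Z+\nu-\nb}G(y)\,
e^{is(\Omega_1y+\Omega_2y^2/2)}+o(1).
\]
Poisson summation, with $\gamma=1-i\nb s\Omega_2$, turns this into
\begin{equation}\label{revivals}
Z_\nu(s)=\sum_{l\in\mathbb Z}e^{2\pi il\nu}R_l(s)+o(1),\qquad
R_l(s)=\frac{e^{is\Omega_0-2\pi il\nb}}{\sqrt\gamma}
\exp\Big[-\frac{\nb(s\Omega_1-2\pi l)^2}{2\gamma}\Big].
\end{equation}
The functions $R_l$ do not depend on $\nu$.

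We have $\re(1/\gamma)=|\gamma|^{-2}$, and $|\gamma|$ is bounded. Hence all terms
except the one with $l$ nearest to $s\Omega_1/2\pi$ add up to $o(1)$. That term
is also $o(1)$ unless $s/s_*$ lies within $\nb^{-1/4}$ of $|l|$. In that case
$|l|<\tau$ for large $\nb$, and $|\gamma|^2=1+\kappa^2\pi^2l^2+o(1)$. Since
$|e^{2\pi il\tilde\nu}-e^{2\pi il\nu}|=2|\sin\pi l\Delta|$, the upper bound in
(\ref{D}) follows.

For the lower bound, let $s$ run from $|l|s_*$ to $|l|s_*+2\pi/\Omega_0$, where
$l$ has the sign of $\Omega_1$ and $|l|<\tau$. The factor $e^{is\Omega_0}$ makes
a full turn. The rest of $R_l$ changes by $o(1)$, because
$\sqrt{\nb}\,\Omega_1/\Omega_0\to0$ and $\nb\Omega_2/\Omega_0\to0$. Thus the real
part of the difference attains its modulus up to $o(1)$.
\end{proof}

By (\ref{W}) and (\ref{poisson}), $|W-\re Z_\nu|\le2\nu/\nb$ when
$\Omega(x)=2\sqrt x$, and here $s_*=2\pi\sqrt{\nb}$. Together with
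Theorem~\ref{T1}, we have proved the following.

\begin{theorem}\label{T2}
For every $\alpha\ne0$, the covariance of the inversions is positive for SUSY
partners and zero for non partners. Partners satisfy (\ref{lockW}) with
$k=|\Delta|$. For any fixed detunings and noninteger $\tau>0$,
\[
\lim_{\nb\to\infty}\ \max_{0\le t\le\tau t_{\rm r}}
|\widetilde W(\lambda t)-W(\lambda t)|=D_1(\tau,\Delta),\qquad
t_{\rm r}=\frac{2\pi\sqrt{\nb}}\lambda .
\]
\end{theorem}

The limit vanishes for $\tau<1$. For $\tau>1$ it vanishes exactly when $\Delta$
is an integer. According to (\ref{revivals}), the $l$th revivals of two
Hamiltonians differ by the phase $2\pi l\Delta$. The observation of
\cite{source} is the case $l=1$ with $\Delta$ a small integer.

\sect{Expected values of quadrature operators}

The two quadratures $x_1,x_2$ are contained in
$\langle a^-\rangle=\langle x_1\rangle+i\langle x_2\rangle$. Write
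$\langle a^-\rangle=\alpha e^{-it}A(s)$. From (\ref{dressed}) and (\ref{ma}),
\begin{equation}\label{A}
A(s)=\sum_{m\ge0}p_m\,h_m(d,s),\qquad
h_m(d,s)=\frac14\sum_{u=\pm r_{m+1}}\ \sum_{v=\pm r_{m+2}}
\Big(1+\frac dv\Big)\Big(1+\frac vu\Big)e^{i(u-v)s}.
\end{equation}
The terms with $uv>0$ oscillate slowly, and those with $uv<0$ oscillate near the
Rabi frequency. By (\ref{key}), each frequency determines $u$ and $v$.

Consider first partners with $\Delta=k\ge0$. Then
$\widetilde A=\sum_mp_{m-k}\,h_m(\tilde d,s)$, with the same $u$ and $v$ as in
(\ref{A}). For $m\geq k$ we have $|v|>|\tilde d|\ge|d|$, so
\begin{equation}
\Cov(A,\widetilde A)=\frac1{16}\sum_{m\ge k}p_m\,p_{m-k}\sum_{u,v}
\Big(1+\frac dv\Big)\Big(1+\frac{\tilde d}v\Big)\Big(1+\frac vu\Big)^2>0 .
\end{equation}
Next, $\sum_u|1+v/u|=2r_{m+2}/r_{m+1}$ and $\sum_v(1+d/v)=2$. It follows that
\[
|h_m(d,s)|\le\frac{r_{m+2}}{r_{m+1}}\le\sqrt2,\qquad
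|h_m(\tilde d,s)-h_m(d,s)|\le\frac{|\tilde d-d|}{r_{m+1}} .
\]
With (\ref{poisson}), these inequalities give
\[
|\widetilde A-A|\le\sqrt2\sum_m|p_m-p_{m-k}|
+|\tilde d-d|\sum_{m\ge k}\frac{p_{m-k}}{\sqrt{m+1}}
\le\frac{\sqrt2\,k+|\tilde d-d|}{|\alpha|}.
\]

Now let $\Delta$ be arbitrary and the detunings fixed. The two slow coefficients
in $h_m$ are $\frac12+O((m+1)^{-1/2})$, and the two fast ones are
$O((m+1)^{-1})$. Hence $A=\re Z_\nu+O(\nb^{-1/2})$, uniformly in $s$, with
$\Omega(x)=\sqrt{x+1}-\sqrt x$. In this case $s_*\sim8\pi\nb^{3/2}$. Since
$D_3$ is locally constant at noninteger $\tau$, we may use this equivalent of
$s_*$ in the Lemma. We arrive at the following statement.

\begin{theorem}\label{T3}
For every $\alpha\ne0$, $\Cov(A,\widetilde A)$ is positive for SUSY partners and
zero for non partners. Partners satisfy
\begin{equation}\label{lockA}
\big|\langle a^-\rangle_{\widetilde H}-\langle a^-\rangle_H\big|
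\le\sqrt2\,|\Delta|+|\tilde d-d|\qquad\text{for all $t$ and all $\alpha$}.
\end{equation}
For any fixed detunings and noninteger $\tau>0$,
\[
\lim_{\nb\to\infty}\ \max_{0\le t\le\tau T_{\rm r}}
\frac{\big|\langle a^-\rangle_{\widetilde H}-\langle a^-\rangle_H\big|}{|\alpha|}
=D_3(\tau,\Delta),\qquad T_{\rm r}=\frac{8\pi\nb^{3/2}}\lambda .
\]
\end{theorem}

So the fields of non partners eventually differ by at least
$0.64\,|\alpha\sin\pi\Delta|$ for large $|\alpha|$, while those of partners obey
a bound independent of $\alpha$.

Hamiltonians with different couplings also separate. Indeed, the approximations
by $\re Z_\nu$ and the law of large numbers give $W\to\cos2\lambda y$ at
$t=y/\sqrt{\nb}$, and $A\to\cos(\lambda y/2)$ at $t=y\sqrt{\nb}$. Therefore, for
\emph{any} two JC Hamiltonians, the following are equivalent:
\begin{itemize}
\item[(i)] they are SUSY partners;
\item[(ii)] $\sup_t|\langle\sigma_3\rangle_{\widetilde H}-\langle\sigma_3\rangle_H|\to0$
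as $|\alpha|\to\infty$;
\item[(iii)] $\sup_{t,\alpha}|\langle a^-\rangle_{\widetilde H}-\langle a^-\rangle_H|<\infty$.
\end{itemize}

Theorem~\ref{T3} suggests why the plots of \cite{source} showed no effect. Their
parameters $\alpha=9$, $\lambda=1$ give $T_{\rm r}>1.8\times10^4$, far beyond the
times near $2000$ quoted there. Moreover, their non partner has
$\Delta=5.2^2-4^2=11.04$, which is close to an integer.

\sect{The shortest observation time}

If the initial state is known, $\delta^2$ can be read at short times from the
Rabi frequency. Here the state is unknown, and $\nb$ only fixes the scale of the
photon number. We consider $B=\sigma_3$ ($j=0$) or $B=a^-$ ($j=1$), and we set
\[
w_0=2\sqrt{\nb},\qquad s_{\rm r}=\pi w_0=\lambda t_{\rm r}.
\]
Some condition must exclude states without a signal. We call a state
\emph{admissible} if
\begin{equation}\label{adm}
\langle N_{\rm e}\rangle\le2\nb,\qquad |I_0|\ge\tfrac1{30}\,\nb^{-j/2}.
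\end{equation}

The state $|e\rangle\otimes|\alpha\rangle$ is admissible for large $\nb$. To see
this, note that under the weights $p_m$ the variable $r_{m+1}+r_{m+1+j}-w_0$
tends to a standard normal one, so the mean of $\phi$ tends to $1/\sqrt2$. The
coefficient of this frequency is asymptotically $p_m/2$ in $W$ and
$-\alpha p_m/(8\nb)$ in $\alpha A$. Frequencies below $\sqrt{\nb}$ are suppressed
by $\phi\le e^{-\nb/2}$. Hence $\nb^{j/2}|I_0|$ tends to $1/(2\sqrt2)$ for $j=0$
and to $1/(8\sqrt2)$ for $j=1$.

Negative values of $s$ below only mean that the record starts before the time
origin. For $|e\rangle\otimes|\alpha\rangle$ they are supplied by $W(-s)=W(s)$
and $A(-s)=\overline{A(s)}$.

\begin{theorem}\label{T4}
Fix the detunings and $0<\eta<1/2$. There is $c>0$ such that the following holds
as $\nb\to\infty$.
\begin{itemize}
\item[(a)] The signal on $-\eta s_{\rm r}\le s\le(1+\eta)s_{\rm r}$ identifies
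the hierarchy. With $h=\eta s_{\rm r}$, uniformly over admissible states,
\[
\frac{\hat I_1}{\hat I_0}=e^{2\pi i\nu}+O(e^{-c\nb})\quad\text{for }\sigma_3,
\qquad
\frac{\hat I_1}{\hat I_0}=-e^{2\pi i\nu}+O(\nb^{-1})\quad\text{for }a^- .
\]
\item[(b)] The signal on $|s|\le(1-\eta)s_{\rm r}$ does not. For either operator
and any $\nu,\tilde\nu$, there are admissible states of $H$ and $\widetilde H$
whose signals differ by $O(e^{-c\nb})$ on this whole interval.
\end{itemize}
\end{theorem}

Both parts use the matrix elements
$M_n=\langle\Psi_{n,r_n}|B|\Psi_{n+j,-r_{n+j}}\rangle$. They are real, and by
(\ref{ms}) and (\ref{ma}),
\begin{equation}\label{Mn}
|M_n|\to1\quad(j=0),\qquad |M_n|\sim\frac1{4\sqrt n}\quad(j=1).
\end{equation}

\begin{proof}[Proof of (a)]
We have $\sup|f|\le\sqrt{2\nb}$, so the truncation error (\ref{trunc}) is
exponentially small. For $\sigma_3$ the claim then follows from (\ref{testW})
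and (\ref{adm}).

For $a^-$, the matrix elements between $V_{n+1}$ and $V_n$ are at most
$\sqrt{n+1}$. Thus $\sum|b_w|=O(\sqrt{\nb})$ by (\ref{adm}), and the frequencies
$w<\sqrt{\nb}$ contribute $O(\sqrt{\nb}\,e^{-\nb/2})$ to (\ref{test}). For large
$\nb$, the remaining frequencies are $r_n+r_{n+1}$ with $n\ge\nb/5$. By
(\ref{Mn}), their coefficients have total modulus $O(\nb^{-1/2})$. The right side
of (\ref{test}) is therefore $O(\nb^{-3/2})$, and we divide by $|I_0|$.
\end{proof}

\begin{proof}[Proof of (b)]
Choose $\epsilon\in(0,1/4)$ so small that
\[
\theta:=\frac{1-\eta}{\sqrt{1-3\epsilon}}<1,\qquad \epsilon<4\pi(1-\theta).
\]
In this proof $\Omega(x)=\sqrt x+\sqrt{x+j}$, and all sums run over the integers
$n$ with $|n+\nu-\nb|\le2\epsilon\nb$. With $G$ as in the Lemma, put
\[
g(z)=G(z-\nb)\,e^{is\Omega(z)},\qquad F_\nu(s)=\sum_ng(n+\nu).
\]

We first realize $F_\nu$ as a signal. The pure state
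\[
\Phi_n=\big(\Psi_{n,r_n}+\operatorname{sgn}(M_n)\,\Psi_{n+j,-r_{n+j}}\big)/\sqrt2
\]
has the signal $|M_n|\cos(s\Omega(n+\nu))$ for $j=0$, and
$\frac12|M_n|e^{is\Omega(n+\nu)}$ for $j=1$. Mix these states with the weights
$\mu_j\,G(n+\nu-\nb)/|M_n|$, where $\mu_0=1/2$ and $\mu_1=1/(8\sqrt{\nb})$. By
(\ref{Mn}), the total weight tends to $1/2$. Give the remaining weight to the
maximally mixed state on $V_1$, whose signal is zero. The resulting signal is
\[
\tfrac12\re F_\nu\quad(j=0),\qquad \frac{F_\nu}{16\sqrt{\nb}}\quad(j=1).
\]
As for the coherent state, the mean of $\phi$ tends to $1/\sqrt2$. Hence
$\nb^{j/2}I_0$ tends to $1/(4\sqrt2)$ or $1/(16\sqrt2)$, and both exceed $1/30$.
Also $\langle N_{\rm e}\rangle\le2\nb$, so the state is admissible.

It remains to show that $F_\nu$ is independent of $\nu$ up to an exponentially
small error. We use a contour formula of Abel-Plana type (compare
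\cite{azuma10}). Let $x_-<x_+$ be the points of $\nu+\frac12+\mathbb Z$ just
outside the range of summation. Let $\Gamma_\pm$ run from $x_-$ to $x_+$ along
three sides of the rectangle of height $\epsilon\nb$ in the upper or lower half
plane. The residue theorem gives
\begin{equation}\label{AP}
F_\nu(s)-\int_{x_-}^{x_+}g(x)\,dx
=\int_{\Gamma_+}\frac{g(z)\,dz}{e^{-2\pi i(z-\nu)}-1}
+\int_{\Gamma_-}\frac{g(z)\,dz}{e^{2\pi i(z-\nu)}-1}.
\end{equation}
For large $\nb$, both denominators have modulus at least
$\frac12e^{2\pi|\im z|}$ on their contours. In the rectangles
$|d\Omega/dz|\le|z|^{-1/2}\le((1-3\epsilon)\nb)^{-1/2}$, and $\Omega$ is real on
the real axis. For $|s|\le(1-\eta)s_{\rm r}$ this implies
$|e^{is\Omega(z)}|\le e^{2\pi\theta|\im z|}$. So the integrands are bounded by
\[
2\exp\Big[\frac{(\im z)^2-(\re z-\nb)^2}{2\nb}-2\pi(1-\theta)|\im z|\Big].
\]
On the vertical sides this is $O(e^{-\epsilon^2\nb})$. On the horizontal sides it
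is at most $2\exp[-\epsilon\nb\,(2\pi(1-\theta)-\epsilon/2)]$. The contours have
length $O(\nb)$, so (\ref{AP}) is $O(e^{-c\nb})$.

Finally, replacing $x_\pm$ by $(1\pm2\epsilon)\nb$ changes the integral of $g$
by $O(e^{-c\nb})$. The new integral does not depend on $\nu$. Hence
$F_\nu-F_{\tilde\nu}=O(e^{-c\nb})$.
\end{proof}

The threshold has a direct meaning for measurements. Suppose that each run
prepares the state, waits a chosen time and measures $\sigma_3$.
\begin{itemize}
\item Beyond the revival, draw $s$ with density proportional to $|K_l|$ on the
truncated interval. Multiply the outcome $\pm1$ by the phase of $K_l(s)$ and by
the integral of $|K_l|$ over that interval. This is an unbiased estimator of
$\hat I_l$ with modulus less than $2$. By (a), for large $\nb$, $O(\xi^{-2})$
runs give $e^{2\pi i\nu}$ to a fixed accuracy $\xi$ with probability $0.99$. This
number does not grow with $\nb$.
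\item Before the revival, the outcome probabilities for the two states in (b)
differ by $O(e^{-c\nb})$ at every allowed time. The total variation distance
grows at most by this amount in each run, even if the times are chosen
adaptively. Exponentially many runs are then needed to tell two hierarchies
apart.
\end{itemize}

\sect{Conclusions}

We have shown that the SUSY hierarchy of a JC Hamiltonian is an exact invariant
of its expected values. The phase relation noticed in \cite{source} is one
consequence of the eigenvalue equation (\ref{eigen}), which holds for every state
and for atomic and field operators alike.

For the atomic inversion in a coherent state, partners remain close at all times
and non partners separate at $t_{\rm r}$. The quadratures characterize
partnership just as well. Their large slow component reveals it only at
$T_{\rm r}=4\nb\,t_{\rm r}$, but their small fast component already carries the
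same information at $t_{\rm r}$. For an unknown state, neither quantity can
identify the hierarchy earlier.

These results concern the lossless model. The tests of Theorems~\ref{T1} and
\ref{T4} assume that the coupling is known, and Theorem~\ref{T4}(b) applies to
one operator at a time. Our argument uses that $Q^2$ is linear in the excitation
number. Whether the hierarchies of \cite{ates26} have a similar invariant is left
open.

\section*{Data availability statement}
This work is analytical and involves no data.

\begin{thebibliography}{99}

\bibitem{ates25} \.{I}.~B.~Ate\c s, \c S.~Kuru and J.~Negro, SUSY hierarchies of
Jaynes-Cummings Hamiltonians with different detuning parameters,
arXiv:2504.19943 (2025).

\bibitem{jaynes63} E.~T.~Jaynes and F.~W.~Cummings, Comparison of quantum and
semiclassical radiation theories with application to the beam maser, Proc.\ IEEE
{\bf 51}, 89 (1963).

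\bibitem{negro04} B.~F.~Samsonov and J.~Negro, Darboux transformations of the
Jaynes-Cummings Hamiltonian, arXiv:quant-ph/0401092 (2004).

\bibitem{ates26} \.{I}.~B.~Ate\c s, \c S.~Kuru, J.~Negro and E.~Serbest,
P\"oschl-Teller type of Jaynes-Cummings Hamiltonians: SUSY transformations,
arXiv:2610.39401 (2026).

\bibitem{source} \.{I}.~B.~Ate\c s, \c S.~Kuru, J.~Negro and E.~\"Ozkan, Expected
values for SUSY hierarchies of Jaynes-Cummings Hamiltonians, arXiv:2512.12647
(2025).

\bibitem{eberly80} J.~H.~Eberly, N.~B.~Narozhny and J.~J.~Sanchez-Mondragon,
Periodic spontaneous collapse and revival in a simple quantum model, Phys.\ Rev.\
Lett.\ {\bf 44}, 1323 (1980).

\bibitem{narozhny81} N.~B.~Narozhny, J.~J.~Sanchez-Mondragon and J.~H.~Eberly,
Coherence versus incoherence: collapse and revival in a simple quantum model,
Phys.\ Rev.\ A {\bf 23}, 236 (1981).

\bibitem{schleich93} M.~Fleischhauer and W.~P.~Schleich, Revivals made simple:
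Poisson summation formula as a key to the revivals in the Jaynes-Cummings model,
Phys.\ Rev.\ A {\bf 47}, 4258 (1993).

\bibitem{karatsuba09} A.~A.~Karatsuba and E.~A.~Karatsuba, A resummation formula
for collapse and revival in the Jaynes-Cummings model, J.\ Phys.\ A {\bf 42},
195304 (2009).

\bibitem{azuma10} H.~Azuma, Application of Abel-Plana formula for collapse and
revival of Rabi oscillations in Jaynes-Cummings model, arXiv:0901.4357 (2009).

\bibitem{lougovski03} P.~Lougovski, E.~Solano, Z.~M.~Zhang, H.~Walther, H.~Mack
and W.~P.~Schleich, Fresnel representation of the Wigner function: an operational
approach, Phys.\ Rev.\ Lett.\ {\bf 91}, 010401 (2003); arXiv:quant-ph/0206083.

\bibitem{montgomery67} W.~D.~Montgomery, Self-imaging objects of infinite
aperture, J.\ Opt.\ Soc.\ Am.\ {\bf 57}, 772 (1967).

\end{thebibliography}

\end{document}
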